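\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\title{Sharp Exponents in Small-Constant Uniform Rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d$-Ahlfors regular sets in $\R^n$, $1\le d<n$, we prove that several characterizations of small-constant uniform rectifiability are equivalent with linear dependence of the constants. A small Carleson norm of the Tolsa $\alpha$ numbers suffices by itself, which answers a question of Jeznach. We also show that this norm is comparable to the square root of the largest deviation of the density ratios from $1$, provided that this deviation is small and, when $d\ge3$, that the set is flat enough at infinity. A local form of the estimate gives the optimal H\"older exponent in the theorems of David--Kenig--Toro and Preiss--Tolsa--Toro on measures with H\"older density ratio.
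\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $d$-Ahlfors regular set $E\subset\R^n$ is uniformly rectifiable exactly when its $\beta$ numbers, or its $\alpha$ numbers, satisfy a Carleson measure estimate \cite{DS91,DS93,Tol09}. On a $d$-plane these Carleson norms vanish, and so do the oscillation of the tangent plane and the deviation of the density ratios from $1$. Sets on which these quantities are merely small include the chord-arc surfaces with small constant of Semmes \cite{Sem91} and Blatt \cite{Bla09}. They are closely related to the domains on which Kenig and Toro studied harmonic measure \cite{KT97,KT99}. For perturbative arguments on such sets, one needs to know how the various small parameters compare.

Jeznach \cite[Theorem 1.9]{Jez23} proved that six smallness conditions of this kind are equivalent in every dimension and codimension, at the cost of replacing the parameter $\delta$ by an unspecified power $\delta^{\theta_0}$. The Carleson condition in that theorem comes with the extra hypothesis that the density ratios are at most $1+\delta$, and \cite[Remark 1.10]{Jez23} leaves open whether this is needed.

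Here we remove that hypothesis, find the sharp exponents, and add a characterization by density ratios. In the notation introduced below, we show that in the small-constant regime
\begin{equation}\label{eq:intro}
\norm{\alpha}_{\Car}\;\simeq\;\norm{\pi_T}_{\mathrm{BMO}}\;\simeq\;\sup_{x\in E,\ r>0}\left|\frac{\HD^d(E\cap B(x,r))}{r^d}-1\right|^{1/2},
\end{equation}
with constants depending only on $n$ and $d$. The main difficulty is to control the first two quantities by the third. There is no monotonicity formula, and the second variation of the density ratio at a plane has no sign.

For curves, the link between the chord-arc constant and the BMO norm of the tangent is classical \cite{CM83}. In higher dimensions, flatness has been deduced from density information in two ways. Compactness arguments based on the rigidity of uniform measures \cite{Pre87,KP87} give flatness without a rate \cite{KT99,Tol15}. Moment expansions give a power rate \cite{DKT01,PTT09}, and to our knowledge the optimal power was not known. We obtain it by linearizing the equation for uniform measures and proving that solutions of the resulting quadratic equation are regular.

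\subsection{Main result and outline of the paper}

Fix integers $0<d<n$. Balls are open, $G(n,d)$ is the Grassmannian, and $\pi_P$ is the orthogonal projection onto a plane $P$. As in \cite{Jez23}, we normalize $\HD^d$ so that a $d$-dimensional disc of radius $r$ has measure $r^d$. Throughout, $E\subset\R^n$ is closed and nonempty, and $\sigma=\HD^d|_E$. The coefficients below are defined for $x\in E$ and $r>0$.

\begin{defn}
A measure $\nu$ is $d$-Ahlfors regular with constant $C$ if $C^{-1}r^d\le\nu(B(y,r))\le Cr^d$ for $y\in\spt\nu$ and $r>0$. We say the same of $E$ if this holds for $\sigma$. The density defect of $E$ is
\[
\kappa(x,r)=r^{-d}\sigma(B(x,r))-1,
\]
and $\kappa_+$ is its positive part.
\end{defn}

\begin{defn}
Write $B=B(x,r)$. With $P$ ranging over affine $d$-planes and $1\le p<\infty$, set
\begin{align*}
\beta_p(x,r)&=\inf_P\Big(r^{-d-p}\int_B\dist(y,P)^p\,d\sigma(y)\Big)^{1/p},\\
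b\beta_1(x,r)&=\inf_P r^{-d-1}\Big(\int_B\dist(y,P)\,d\sigma(y)+\int_{B\cap P}\dist(y,E)\,d\HD^d(y)\Big),\\
b\beta_\infty(x,r)&=\inf_{P\cap\overline B\ne\emptyset}r^{-1}\Big(\sup_{y\in E\cap\overline B}\dist(y,P)+\sup_{y\in P\cap\overline B}\dist(y,E)\Big),\\
h(x,r)&=\inf_{P\ni x}r^{-1}\sup_{y\in E\cap B}\dist(y,P).
\end{align*}
Note that $h\le2\,b\beta_\infty$.
\end{defn}

\begin{defn}
Let $\Lambda(B)$ be the set of $1$-Lipschitz functions with compact support in $B$. A flat measure is one of the form $c\HD^d|_P$, with $c>0$ and $P$ a $d$-plane. For a measure $\mu$ with support $E$, set
\[
\alpha_\mu(x,r)=r^{-d-1}\inf_{\nu\text{ flat}}\ \sup_{f\in\Lambda(B(x,r))}\Big|\int f\,d\mu-\int f\,d\nu\Big|.
\]
We write $\alpha=\alpha_\sigma$.
\end{defn}

\begin{defn}
If $E\cap B(x,r)$ is $d$-rectifiable, with approximate tangent planes $T(y)\in G(n,d)$, set
\[
\gamma(x,r)=\min_{V\in G(n,d)}\Big(\fint_{B(x,r)}\norm{\pi_T-\pi_V}\,d\sigma+\sup_{y\in E\cap B(x,r)}\frac{|\pi_{V^\perp}(y-x)|}{r}\Big),
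\]
where $\norm{\cdot}$ is the operator norm. Define $\gamma_*(x,r)$ in the same way, omitting the second term.
\end{defn}

\begin{defn}
Let $a$ be any of these coefficients. For $U$ open, $\norm{a}_U$ is the supremum of $|a(x,r)|$ over $x\in E$ and $r>0$ with $B(x,r)\subset U$. We write $\norm a_\infty$ when $U=\R^n$, and
\[
\norm a_\Car=\sup_{x\in E,\ r>0}\Big(r^{-d}\int_{B(x,r)}\int_0^r a(y,t)^2\,\frac{dt}{t}\,d\sigma(y)\Big)^{1/2}.
\]
\end{defn}

Thus $\norm{\gamma_*}_\infty$ is comparable to the BMO norm of $\pi_T$, and $\norm\gamma_\infty$ is the quantity $\gamma(E)$ of \cite{Jez23}.

\begin{defn}[\cite{Jez23}]
For $0<\delta<1/10$, the set $E$ is $\delta$-UR if, for all $x\in E$ and $r>0$, some $d$-dimensional $\delta$-Lipschitz graph $\Gamma$ meets $B(x,r/2)$ and satisfies $\HD^d(B(x,r)\cap(E\Delta\Gamma))\le\delta r^d$.
\end{defn}

\begin{thm}\label{thm:main}
There are constants $C_0,\tau_0>0$ depending only on $n$ and $d$, and for each $C_E\ge1$ a constant $\delta_0=\delta_0(n,d,C_E)>0$, with the following property. Let $E$ be $d$-Ahlfors regular with constant $C_E$, and let $0<\delta<\delta_0$. If one of the following conditions holds, then all of them hold with $C_0\delta$ in place of $\delta$.
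\begin{enumerate}[(A)]
\itemsep0.4em
\item\label{A} For all $\tau\in[\delta,1]$, $x\in E$ and $r>0$, there is a $d$-dimensional $\tau$-Lipschitz graph $\Gamma$ with $\HD^d(B(x,r)\cap(E\Delta\Gamma))\le e^{-\tau/\delta}r^d$.
\item\label{B} $\norm{b\beta_1}_\Car\le\delta$.
\item\label{C} $\norm{\alpha}_\Car\le\delta$.
\item\label{D} $\norm{\kappa_+}_\infty\le\delta^2$ and $\norm{b\beta_1}_\infty\le\delta$.
\item\label{E} $\norm{\kappa_+}_\infty\le\delta^2$ and $\norm{b\beta_\infty}_\infty\le\delta$.
\item\label{F} $E$ is $d$-rectifiable, $\kappa\ge-\delta$, and $\norm\gamma_\infty\le\delta$.
\item\label{G} $\norm\kappa_\infty\le\delta^2$ and, if $d\ge3$, $\liminf_{r\to\infty}h(x_0,r)<\tau_0$ for some $x_0\in E$.
\end{enumerate}
Moreover, if $E$ is $\delta$-UR, then \ref{A}--\ref{G} hold with $C_0\delta$. Conversely, each of \ref{A}--\ref{G} implies that $E$ is $C_0\delta\log(1/\delta)$-UR, and the order $\delta\log(1/\delta)$ cannot be improved.
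\end{thm}

\begin{rmk}[Comparison with \cite{Jez23}]
Conditions \ref{C}--\ref{F} correspond to those with the same letters in \cite[Theorem 1.9]{Jez23}. Since the estimates are linear in both directions, the powers of $\delta$ are optimal. (The lower bound in \ref{F} is auxiliary: by \ref{G} it improves itself to $\kappa\ge-C\delta^2$.) Condition \ref{C} has no density hypothesis and concerns only $\sigma$. The weighted measures $g\sigma$ considered in \cite{Jez23} are recovered in Remark \ref{rmk:weights}. By the theorem of \cite{Jez23}, the existence of small-constant Corona decompositions remains equivalent to our conditions with a power loss. We do not optimize that power.
\end{rmk}

\begin{rmk}[The hypotheses in \ref{G}]
For $d\ge3$ the condition at infinity is necessary. Indeed $\kappa\equiv0$ on the cone $\{x_4^2=x_1^2+x_2^2+x_3^2\}$ and on its product with $\R^{d-3}$ \cite{KP87}.

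For $d\ge3$ one also needs both bounds on $\kappa$ at the level $\delta^2$, even among very flat graphs. Let $a,b>0$ with $a^2+b^2=1$, and let $E=\{\rho(a\omega,b):\rho\ge0,\ \omega\in S^2\}\subset\R^4$. The squared distance between two points of $E$ is $(\rho-\rho_0)^2+a^2\rho\rho_0|\omega-\omega_0|^2$. So for $x\in E$ with $|x|=\rho_0>0$,
\[
\sigma(B(x,r))=\frac34\int_0^\infty\min\Big\{4a^2\rho^2,\ \frac{\rho}{\rho_0}\big(r^2-(\rho-\rho_0)^2\big)_+\Big\}\,d\rho.
\]
This is nondecreasing in $a$ and equals $r^3$ when $a=1$. Hence $\kappa_+\equiv0$, although $E$ is a non-flat graph with arbitrarily small slope $b/a$. Products with $\R^{d-3}$ have the same property.
\end{rmk}

The proof has a quantitative part and a qualitative part. In the quantitative part we assume that $\kappa_+$ and $b\beta_\infty$ lie below a fixed threshold, and compare everything with $m=\norm\gamma_\infty$. Section \ref{sec:graph} replaces $E$, in any ball, by a graph whose gradient is $O(m)$ in $L^{4d}$, up to a set whose measure is a high power of $m$. Errors of that size can be absorbed, which is why no exponent is lost. Section \ref{sec:carleson} treats the Carleson norms, and Section \ref{sec:density}, which contains the main new argument, treats the density ratios.

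In the qualitative part (Section \ref{sec:proof}) we check that each condition puts $E$ below the threshold. This follows quickly from known results. For \ref{B} and \ref{C} we interpolate to pass from a theorem of David and Semmes to one of Naber and Valtorta, and for \ref{G} we use Preiss's theorem. Some steps use compactness, so we do not obtain explicit values of $C_0$ and $\tau_0$.

\subsection{An application to measures with H\"older density ratio}

Suppose that the density ratios of a measure tend to $1$ at the rate $r^a$, locally uniformly on its support. David, Kenig and Toro \cite{DKT01} in codimension one, and Preiss, Tolsa and Toro \cite{PTT09} in general, proved that near its flat points the support is a $C^{1,\theta}$ manifold for some $\theta=\theta(a)>0$. The remaining points form a closed null set, which is empty if $d\le2$. See \cite{Lew13,Nim18} for the singular set, \cite{Tej25} for an anisotropic version, and \cite{CET26,TW26} for recent characterizations of $C^{1,\theta}$ domains by other coefficients. Our estimates give $\theta=a/2$ for $0<a<2$, and with this exponent the theorem becomes a characterization.

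\begin{thm}\label{thm:holder}
Let $0<\theta<1$, let $\mu$ be a Radon measure on $\R^n$ with support $E$, and let $x\in E$. The following are equivalent.
\begin{enumerate}[(I)]
\itemsep0.4em
\item\label{I} There are $M,r_0>0$ such that $|r^{-d}\mu(B(y,r))-1|\le Mr^{2\theta}$ for $y\in E\cap B(x,r_0)$ and $0<r<r_0$. If $d\ge3$, then also $\liminf_{r\to0}h(x,r)<\tau_0$.
\item\label{II} In a neighborhood of $x$, the set $E$ is a $d$-dimensional $C^{1,\theta}$ submanifold and $\mu=\HD^d|_E$.
\end{enumerate}
\end{thm}

The graph of $|z_1|^{1+\theta}$ shows that the exponent is optimal. The proof is in Section \ref{sec:local}.

\section{Preliminaries}

\subsection{Notation and constants}

Unless stated otherwise, constants $c,C>0$ and all smallness requirements depend only on $n$ and $d$. We write $B_r=B(0,r)$, identify $\R^d$ with $\R^d\times\{0\}$, and put $\pi=\pi_{\R^d}$. Discs in $\R^d$ are denoted by $D(z,r)$, with $D_r=D(0,r)$. On $\R^d$, both $dz$ and the measure $|\cdot|$ of a set refer to $\HD^d$. For a kernel $\psi$ on $\R^d$ we set $\psi_t(z)=t^{-d}\psi(z/t)$ and $\widehat\psi(\xi)=\int\psi(z)e^{-iz\cdot\xi}\,dz$.

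\subsection{Results from the literature}

\begin{thm}[Reifenberg; see {\cite[Theorem 1.1]{DT12}}]\label{thm:reif}
If $0\in E$ and $\norm{b\beta_\infty}_{B_{20}}$ is small enough, then there are a $d$-plane $P_0\ni0$ and a homeomorphism $g$ of $\R^n$ such that $|g(y)-y|\le1/200$ for all $y$ and $E\cap B_1=g(P_0)\cap B_1$.
\end{thm}

\begin{thm}[Preiss \cite{Pre87}; see {\cite[Theorem 2.4]{Tol15}}]\label{thm:preiss}
There is $\tau_P>0$ with the following property. Let $\nu$ be a measure with $0\in\spt\nu$ and $\nu(B(y,r))=r^d$ for all $y\in\spt\nu$ and $r>0$. If $d\le2$, or if $\spt\nu$ satisfies $h(0,r)\le\tau_P$ for all large $r$, then $\nu$ is flat.
\end{thm}

\begin{thm}[David--Semmes \cite{DS91,DS93}]\label{thm:ds}
Let $1\le p<\infty$, with $p<2d/(d-2)$ if $d\ge3$. If $E$ is $d$-Ahlfors regular with constant $C_E$ and $\norm{\beta_1}_\Car\le1$, then $\norm{\beta_p}_\Car\le C(n,d,p,C_E)$.
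\end{thm}

\begin{thm}[Naber--Valtorta {\cite[Theorem 3.2]{NV17}}]\label{thm:nv}
For every $\epsilon>0$ there is $\eta=\eta(n,\epsilon)>0$ such that a $d$-Ahlfors regular set with $\norm{b\beta_\infty}_\infty\le\eta$ and $\norm{\beta_2}_\Car\le\eta$ satisfies $\norm\kappa_\infty\le\epsilon$.
\end{thm}

We also use Dorronsoro's inequality \cite{Dor85}. For $w\in W^{1,2}(\R^d)$, let $\Omega_w(z,t)=t^{-1}\inf_A(\fint_{D(z,t)}|w-A|^2)^{1/2}$, where $A$ ranges over affine maps. Then
\begin{equation}\label{eq:dor}
\int_{\R^d}\int_0^\infty\Omega_w(z,t)^2\,\frac{dt}t\,dz\le C\norm{\nabla w}_{L^2}^2.
\end{equation}
Finally, for a $d$-Ahlfors regular set, \cite[Lemma 3.2]{Tol09} gives
\begin{equation}\label{eq:tolsa}
\norm{b\beta_1}_\Car\le C(n,d,C_E)\norm\alpha_\Car.
\end{equation}

\subsection{Planar sets}

\begin{defn}
The set $E$ is $\epsilon$-planar in an open set $U$ if $\norm{b\beta_\infty}_U\le\epsilon$ and $\norm{\kappa_+}_U\le\epsilon$. When $U=\R^n$ we just say that $E$ is $\epsilon$-planar.
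\end{defn}

The next lemma is the usual projection argument; compare \cite[Theorem 5.2]{Jez23}. We record that the height enters the area only quadratically.

\begin{lemma}\label{lem:proj}
There is $\epsilon_1\in(0,10^{-3})$ such that the following hold whenever $x\in E$ and $\norm{b\beta_\infty}_{B(x,40r)}\le\epsilon_1$.
\begin{enumerate}[(i)]
\item If $P\ni x$ is a $d$-plane and $\dist(\cdot,P)\le r/100$ on $E\cap B(x,2r)$, then $\pi_P(E\cap B(x,2r))\supset P\cap\overline{B(x,r)}$.
\item $b\beta_\infty(x,r)\le4h(x,2r)$ and $\kappa(x,r)\ge-Ch(x,2r)^2\ge-1/10$.
\item If $\sigma(B(x,40r))<\infty$, then $E\cap B(x,40r)$ is $d$-rectifiable and
\[
\gamma(x,r)\le C\big(\kappa_+(x,r)^{1/2}+h(x,2r)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $x=0$ and $r=1/2$, and let $g,P_0$ be as in Theorem \ref{thm:reif}. If $p\in P_0$ and $|p|\le9/10$, then $g(p)\in E\cap B_1$, so $\dist(p,P)\le1/100$. Hence $\norm{\pi_P-\pi_{P_0}}\le1/90$. The map $\pi_P\circ g\circ\pi_{P_0}$ therefore moves each point of $P\cap\overline{B_{9/10}}$ by less than $1/50$. By Brouwer's theorem, the image of this disc contains $P\cap\overline{B_{1/2}}$.

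Now let $P=x+V$ attain $h(x,2r)$, and put $\ell=2h(x,2r)\le4\epsilon_1$. Part (i) applies to $P$ and gives $b\beta_\infty(x,r)\le2\ell$. With Pythagoras' theorem it also gives
\begin{equation}\label{eq:cover}
\pi_P(E\cap B(x,r))\supset P\cap B\big(x,\sqrt{1-\ell^2}\,r\big).
\end{equation}
This proves (ii).

For (iii), suppose that the purely unrectifiable part $E_u$ of $E\cap B(x,40r)$ has positive measure. Choose $y\in E_u$ and a small $s$ with $\sigma(B(y,2s)\setminus E_u)<s^d$. The planes to which (i) applies at $(y,s)$ have directions filling a set with nonempty interior. By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Mat95}, $E_u$ projects to a null set on one of them. This contradicts (i), so $E\cap B(x,40r)$ is rectifiable.

The Jacobian of $\pi_V$ on a plane $T$ is the product of the cosines of the principal angles between $T$ and $V$. It is thus at most $1-\frac12\norm{\pi_T-\pi_V}^2$. The area formula and \eqref{eq:cover} yield
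\[
\frac12\int_{B(x,r)}\norm{\pi_T-\pi_V}^2\,d\sigma\le\big(\kappa(x,r)+C\ell^2\big)r^d,
\]
and (iii) follows by Cauchy--Schwarz.
\end{proof}

In particular, if $E$ is $\epsilon$-planar with $\epsilon\le\epsilon_1$, then
\begin{equation}\label{eq:basic}
\tfrac14\norm{b\beta_\infty}_\infty\le\norm h_\infty\le\norm\gamma_\infty\le C\big(\norm{\kappa_+}_\infty^{1/2}+\norm h_\infty\big)\le C\epsilon^{1/2}.
\end{equation}
If $\norm\gamma_\infty=0$, such a set is a plane and all our coefficients vanish. We disregard this case.

\section{Small \texorpdfstring{$\gamma$}{gamma} gives graph approximations with negligible error}\label{sec:graph}

Put $R=1000$. For $m>0$, we say that $E$ is \emph{$m$-normalized} if
\begin{equation}\label{eq:normal}
\begin{gathered}
0\in E,\qquad E\text{ is $\epsilon_1$-planar in }B_R,\qquad\norm\gamma_{B_R}\le m,\\
\text{and the plane $\R^d$ attains }\gamma_*(0,10).
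\end{gathered}
\end{equation}
The last condition can always be arranged by a rotation. The following construction is due to Semmes \cite{Sem91}; see also \cite{Bla09} and \cite[Theorem 6.1]{Jez23}.

\begin{lemma}\label{lem:graph}
There are $c_1>0$ and $C_1\ge1$ with the following property. Let $E$ be $m$-normalized and $1\le\lambda\le c_1/m$. Then there is a map $u:\R^d\to\R^{n-d}$ with $\Lip u\le C_1\lambda m\le1$, whose graph $\Gamma$ contains a Borel set $F\subset E\cap B_2$, such that
\[
\sigma(B_2\setminus F)+|D_1\setminus\pi F|+\HD^d(B_1\cap(E\Delta\Gamma))\le C_1e^{-\lambda}.
\]
\end{lemma}

\begin{proof}
Let $\phi=\norm{\pi_T-\pi}$. By Lemma \ref{lem:proj}, $\sigma(B(y,s))$ is comparable to $s^d$ for all balls in $B_R$ centered on $E$. The local John--Nirenberg inequality (see \cite[Chapter 3]{BB11}), applied to the entries of $\pi_T$, gives
\begin{equation}\label{eq:jn}
\int_{B_{10}}e^{c\phi/m}\,d\sigma\le C,\qquad\norm\phi_{L^{4d}(B_{10},\sigma)}\le C\norm{\gamma_*}_{B_R}.
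\end{equation}
With this $c$, let $F$ be the set of $y\in E\cap B_2$ such that $\fint_{B(y,s)}\phi\,d\sigma\le\lambda m/c$ for all $s\le8$. Jensen's inequality and the weak type $(1,1)$ of the maximal function give $\sigma(B_2\setminus F)\le Ce^{-\lambda}$.

Let $y,y'\in F$ be distinct, let $s=2|y-y'|$, and let $W$ attain $\gamma(y,s)$. Averaging over $B(y,s)$ gives $\norm{\pi_W-\pi}\le m+\lambda m/c$. Also $|\pi_{W^\perp}(y-y')|\le ms$. Hence the vertical component of $y-y'$ has length at most $C\lambda m|y-y'|$. If $c_1$ is small, $F$ is the graph of a $C\lambda m$-Lipschitz map on $\pi F$, and we extend this map to $\R^d$.

The same comparison of planes in $B_{10}$ shows that
\begin{equation}\label{eq:height}
\dist(y,\R^d)\le30m\qquad\text{for }y\in E\cap B_{10}.
\end{equation}
So $D_1\subset\pi(E\cap B_2)$ by Lemma \ref{lem:proj}(i), and $|D_1\setminus\pi F|\le\sigma(B_2\setminus F)$. Finally, $B_1\cap\Gamma\setminus E$ lies over $D_1\setminus\pi F$.
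\end{proof}

We write $\Phi(z)=(z,u(z))$ and let $J$ be the Jacobian of $\Phi$, so that $0\le J-1\le C|\nabla u|^2$.

\begin{cor}\label{cor:graph}
If $E$ is $m$-normalized and $m$ is small, then $u$ and $F$ can be chosen so that:
\begin{enumerate}[(i)]
\item $\Lip u\le m^{1/2}$, and the sum of the three measures in Lemma \ref{lem:graph} is at most $m^{8d}$;
\item every point of $(E\cap B_1)\cup\Phi(D_1)$ is within $Cm^8$ of $F$;
\item $|u|\le Cm$ on $D_1$, and $|y-\Phi(\pi y)|\le Cm^8$ for $y\in E\cap B_1$;
\item $\norm{\nabla u}_{L^{4d}(D_1)}\le C(\norm{\gamma_*}_{B_R}+m^2)\le Cm$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\lambda=(8d+1)\log(1/m)$ to get (i). Lower Ahlfors regularity then gives (ii), and (iii) follows from (ii) and \eqref{eq:height}. For almost every $z\in\pi F$, the plane $T(\Phi(z))$ is the graph of $\nabla u(z)$, so $|\nabla u(z)|\le C\phi(\Phi(z))$. On $\pi F$ we can therefore use \eqref{eq:jn}. The set $D_1\setminus\pi F$ contributes at most $C(m^{8d})^{1/(4d)}=Cm^2$ to the norm in (iv).
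\end{proof}

From now on $u$ and $F$ are those of Corollary \ref{cor:graph}. We will use the elementary fact that
\begin{equation}\label{eq:affine}
\sup_D|A|\le C\fint_{D'}|A|
\end{equation}
whenever $A$ is affine, $D$ is a disc, and $D'\subset D$ has $|D'|\ge|D|/2$.

\begin{lemma}\label{lem:affine}
Let $D=D(z,t)\subset D_1$ satisfy $|D\setminus\pi F|\le t^d/4$, and let $x\in E$ satisfy $|x-\Phi(z)|\le t/2$. Then there is an affine map $A$ with
\[
\int_{D\cap\pi F}|u-A|\le Ct^{d+1}\beta_1(x,2t).
\]
\end{lemma}

\begin{proof}
Let $P$ attain $\beta_1(x,2t)$. Since $\Phi(D\cap\pi F)\subset E\cap B(x,2t)$, we have
\[
\int_{D\cap\pi F}\dist(\Phi,P)\le(2t)^{d+1}\beta_1(x,2t).
\]
If $P$ is the graph of a $1$-Lipschitz affine map $A$, then $|u-A|\le2\dist(\Phi,P)$ and we are done. Otherwise there is a unit vector $e\perp P$ with $|\pi e|\ge1/\sqrt2$. The function $e\cdot\Phi$ increases at rate at least $1/2$ in the direction of $\pi e$, so $\dist(\Phi,P)\ge ct$ on at least half of $D$. Then $\beta_1(x,2t)\ge c$, and the constant map $A=u(z)$ works.
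\end{proof}

\begin{thm}\label{thm:sup}
If $E$ is $\epsilon$-planar with $\epsilon$ small, and $m=\norm\gamma_\infty$, then
\[
\norm\kappa_\infty\le Cm^2,\qquad m\le C\norm{\gamma_*}_\infty,\qquad m\le C\big(\norm{\kappa_+}_\infty^{1/2}+\norm{\beta_1}_\infty\big).
\]
\end{thm}

\begin{proof}
By \eqref{eq:basic}, $m$ is small. Any ball centered on $E$ can be sent to $B_1$, or to any other fixed $B_s$, by a similarity after which $E$ is $m$-normalized. It therefore suffices to estimate the coefficients of that ball. We make this reduction again in Section \ref{sec:carleson}.

First, $\sigma(B_1)\le\int_{D_1}J+m^{8d}\le1+Cm^2$. The lower bound on $\kappa$ is Lemma \ref{lem:proj}(ii).

Second, Morrey's inequality and Corollary \ref{cor:graph} give $|u|\le C(\norm{\gamma_*}_\infty+m^2)$ on $D_1$. Testing with $V=\R^d$, we get $\gamma(0,1)\le C(\norm{\gamma_*}_\infty+m^2)$. Hence $m\le C\norm{\gamma_*}_\infty+Cm^2$, and the last term can be absorbed.

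Third, apply Lemma \ref{lem:affine} with $D=D_1$ and $x=0$. Since $\beta_1(0,2)\le Cm$ and $|u|\le Cm$, \eqref{eq:affine} gives $|A|+|\nabla A|\le Cm$ on $D_1$. Thus $\norm{u-A}_{L^1(D_1)}\le C(\norm{\beta_1}_\infty+m^2)$, and by Morrey's inequality the $C^{1/2}$ seminorm of $u-A$ on $D_1$ is at most $Cm$. Averaging over discs of radius $s\in(0,1)$, we find
\[
h(0,1)\le2\sup_{D_1}|u-A|+Cm^8\le Cs^{1/2}m+Cs^{-d}\big(\norm{\beta_1}_\infty+m^2\big).
\]
Insert this in \eqref{eq:basic}. Choosing first $s$ and then $\epsilon$ small, we absorb the terms containing $m$.
\end{proof}

\section{The Carleson norms are comparable to \texorpdfstring{$\norm\gamma_\infty$}{gamma}}\label{sec:carleson}

We start with a continuous form of \cite[Lemma 4.4]{Jez23}. It is also the $L^2$ bound for a version of Wilson's intrinsic square function \cite{Wil07}. Let $\nu$ be $d$-Ahlfors regular, let $x\in\spt\nu$, and put $\varphi_{x,t}(y)=(1-2|y-x|/t)_+$. For a function $g$, set
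\[
g_{x,t}=\frac{\int g\varphi_{x,t}\,d\nu}{\int\varphi_{x,t}\,d\nu},\qquad
\osc_g(x,t)=t^{-d-1}\sup_{f\in\Lambda(B(x,t))}\Big|\int f\,(g-g_{x,t})\,d\nu\Big|.
\]

\begin{lemma}\label{lem:osc}
We have $\int\int_0^\infty\osc_g(x,t)^2\,\frac{dt}t\,d\nu(x)\le C\norm g_{L^2(\nu)}^2$, where $C$ also depends on the Ahlfors regularity constant of $\nu$.
\end{lemma}

\begin{proof}
Using a countable dense subset of $\Lambda(B_1)$, choose $f_{x,t}$ measurably so that it attains half of the supremum. Let
\[
\psi_{x,t}=t^{-d-1}\Big(f_{x,t}-\varphi_{x,t}\frac{\int f_{x,t}\,d\nu}{\int\varphi_{x,t}\,d\nu}\Big),
\]
so that $\osc_g(x,t)\le2|\int\psi_{x,t}g\,d\nu|$. The function $\psi_{x,t}$ is supported in $B(x,t)$, is $Ct^{-d-1}$-Lipschitz, and has mean zero. Hence for $s\le t$,
\[
\Big|\int\psi_{x,t}\psi_{y,s}\,d\nu\Big|\le Cst^{-d-1}\mathbf 1_{|x-y|<2t}.
\]
By Schur's test this symmetric kernel defines a bounded operator on $L^2(d\nu\,dt/t)$. That operator is $QQ^*$, where $Qg(x,t)=\int\psi_{x,t}g\,d\nu$. So $Q$ is bounded.
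\end{proof}

In the next two proofs $m=\norm\gamma_\infty$ and $E$ is $m$-normalized. We put $w=\chi u$, where $\chi\in C_c^\infty(D_1)$ is a fixed function equal to $1$ on $D_{1/2}$. By Corollary \ref{cor:graph},
\begin{equation}\label{eq:w}
\norm{\nabla w}_{L^2}+\norm{\nabla w}_{L^4}\le Cm.
\end{equation}

\begin{thm}\label{thm:alpha}
If $E$ is $\epsilon$-planar with $\epsilon$ small, then $\norm\alpha_\Car\le C\norm\gamma_\infty$.
\end{thm}

\begin{proof}
\textbf{Step one: an estimate at most points.} We apply Lemma \ref{lem:osc} to $g=\mathbf 1_{B_2\setminus F}$ with the measure $\sigma$, and to $q=(J\mathbf 1_{\pi F}-1)\mathbf 1_{D_1}$ with the measure $dz$. Both functions have $L^2$ norm at most $Cm$. Let $G$ be the set of $x\in F\cap B_{1/4}$ such that $g_{x,t}\le1/2$ for all $t\le1/4$. By the maximal theorem, $\sigma(B_{1/4}\setminus G)\le Cm^{8d}$.

Let $x=\Phi(z)\in G$, $t\le1/4$ and $f\in\Lambda(B(x,t))$. Computing $\int_Ff\,d\sigma$ in two ways gives
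\[
\int f\,(1-g)\,d\sigma=\int(f\circ\Phi)(1+q).
\]
The function $f\circ\Phi$ is $2$-Lipschitz and supported in $D(z,t)$. Therefore
\[
\Big|(1-g_{x,t})\int f\,d\sigma-(1+q_{z,t})\int f\circ\Phi\Big|\le Ct^{d+1}\big(\osc_g(x,t)+\osc_q(z,t)\big).
\]
Here $1-g_{x,t}\ge1/2$. Also $0<1+q_{z,t}\le2$, since $F$ has positive measure in $B(x,t/2)$. If $A$ attains $\Omega_w(z,t)$, then
\[
\Big|\int f\circ\Phi-\int f(\zeta,A(\zeta))\,d\zeta\Big|\le\int_{D(z,t)}|u-A|\le t^{d+1}\Omega_w(z,t).
\]
The second integral on the left is the integral of $f$ against a flat measure that does not depend on $f$. Thus
\[
\alpha(x,t)\le C\big(\osc_g(x,t)+\osc_q(z,t)+\Omega_w(z,t)\big).
\]
Lemma \ref{lem:osc}, \eqref{eq:dor} and \eqref{eq:w} now give $\int_G\int_0^{1/4}\alpha^2\,\frac{dt}t\,d\sigma\le Cm^2$.

\medskip\noindent\textbf{Step two: the remaining points.} We use an argument of John--Nirenberg type, as in \cite[Lemma IV.1.12]{DS93}. Fix a small $\eta>0$ and any ball $B(x,r)$ centered on $E$. If $\epsilon$ is small in terms of $\eta$, then Step one, rescaling and Chebyshev's inequality provide a set $G'\subset E\cap B(x,4r)$ such that
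\[
\sigma(B(x,4r)\setminus G')\le\eta r^d,\qquad\int_0^{4r}\alpha(y',t)^2\,\frac{dt}t\le\frac{Cm^2}{\eta}\quad\text{for }y'\in G'.
\]
For $y\in E\cap B(x,r)$ let $\ell(y)=\dist(y,G')$, which is at most $r$. Fix $a\in(0,1)$, let $\tilde\alpha=\alpha\mathbf 1_{a<t<1/a}$, and let $X=\norm{\tilde\alpha}_\Car^2$. This is finite because $\alpha$ is bounded.

Given $y$, pick $y'\in G'$ with $|y-y'|\le2\max(\ell(y),a)$. For $t>\max(\ell(y),a)$ we have $\alpha(y,t)\le3^{d+1}\alpha(y',3t)$. So the region $\ell(y)<t<r$ contributes at most $Cm^2r^d/\eta$ to the Carleson integral of $\tilde\alpha$ over $B(x,r)$.

Next cover $\{\ell>0\}$ by balls $B(y_i,\ell(y_i)/2)$ such that the balls $B(y_i,\ell(y_i)/10)$ are disjoint. The latter balls lie in $B(x,4r)\setminus G'$. So the region $t\le\ell(y)$ contributes at most $X\sum_i(2\ell(y_i))^d\le C\eta Xr^d$.

We have shown that $X\le Cm^2/\eta+C\eta X$. Choose $\eta$ with $C\eta\le1/2$ and let $a\to0$.
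\end{proof}

\begin{rmk}\label{rmk:weights}
If $\mu=g\sigma$ with $|g-1|\le\delta\le1/2$, then $\alpha_\mu\le2\alpha+\osc_g$. Applying Lemma \ref{lem:osc} to $(g-1)\mathbf 1_{B(x,2r)}$, we obtain $\norm{\alpha_\mu}_\Car\le C(\norm\gamma_\infty+\delta)$.
\end{rmk}

For the converse we follow the Littlewood--Paley approach of \cite{Dor85,DS91}. The point is to make all errors absorbable.

\begin{thm}\label{thm:beta}
If $E$ is $\epsilon$-planar with $\epsilon$ small, then $\norm\gamma_\infty\le C\norm{\beta_1}_\Car$.
\end{thm}

\begin{proof}
Put $b=\norm{\beta_1}_\Car$. Let $\psi=\Delta\psi^0$, where $\psi^0\in C_c^\infty(D_1)$ is real and radial and is normalized so that $\int_0^\infty\widehat\psi(t\xi)^2\,dt/t=1$ for $\xi\ne0$. Set
\[
S(z)^2=\int_0^{1/4}|t^{-1}\psi_t*w(z)|^2\,\frac{dt}t.
\]
Since $t^{-1}\psi_t*w=\sum_i(\partial_i\psi^0)_t*\partial_iw$, the Littlewood--Paley inequality and \eqref{eq:w} give $\norm S_{L^4}\le Cm$.

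Let $Z$ be the set of $z\in D_{1/4}\cap\pi F$ such that $|D(z,t)\setminus\pi F|\le m^2t^d$ for all $t\le1/4$. By the maximal theorem, $|D_{1/4}\setminus Z|\le Cm^6$. Fix $z\in Z$ and $t\le1/4$, and abbreviate $D=D(z,t)$, $\beta=\beta_1(\Phi(z),2t)$ and $\Omega=\Omega_w(z,t)$. Let $A$ be given by Lemma \ref{lem:affine}, and let $A_0$ attain $\Omega$. By \eqref{eq:affine}, $\sup_D|A-A_0|\le Ct(\beta+\Omega)$. On $D\setminus\pi F$ we write $|u-A|\le|u-A_0|+|A_0-A|$ and use Cauchy--Schwarz. This gives
\[
\fint_D|u-A|\le Ct\beta+mt\Omega+Cm^2t(\beta+\Omega).
\]
Convolution with $\psi_t$ annihilates affine maps, so $|t^{-1}\psi_t*w(z)|\le C(\beta+m\Omega)$. Using \eqref{eq:dor} on $Z$ and the $L^4$ bound off $Z$, we get
\begin{equation}\label{eq:S}
\int_{D_{1/4}}S^2\le Cb^2+Cm^4+|D_{1/4}\setminus Z|^{1/2}\norm S_{L^4}^2\le C(b^2+m^4).
\end{equation}

By Calder\'on's formula, $w=w_0+w_1$, where $w_1=\int_0^{1/8}\psi_t*\psi_t*w\,dt/t$ and $w_0$ is the convolution of $w$ with a fixed Schwartz function. Thus $|\nabla^2w_0|\le Cm$. We also have
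\[
\nabla w_1=\int_0^{1/8}(\nabla\psi)_t*(t^{-1}\psi_t*w)\,\frac{dt}t.
\]
Pairing this with functions supported in $D_{1/8}$, and using Cauchy--Schwarz and Plancherel's theorem, gives $\norm{\nabla w_1}_{L^2(D_{1/8})}\le C\norm S_{L^2(D_{1/4})}$. By \eqref{eq:S}, for $s\le1/8$,
\[
\fint_{D_s}|\nabla u-\nabla w_0(0)|\le Csm+Cs^{-d/2}(b+m^2).
\]
Test $\gamma_*(0,s)$ with the graph of the linear map $\nabla w_0(0)$. Since $\sigma(B_s\setminus F)\le m^{8d}$, we get $\gamma_*(0,s)\le Csm+Cs^{-d}(b+m^2)$. By Theorem \ref{thm:sup} it follows that
\[
m\le Csm+Cs^{-d}(b+m^2).
\]
Choosing first $s$ and then $\epsilon$ small completes the proof.
\end{proof}

\section{Density close to \texorpdfstring{$1$}{1} implies decay of \texorpdfstring{$\gamma$}{gamma}}\label{sec:density}

We prove an improvement of flatness by blow-up, following the scheme of De Giorgi and Allard for minimal surfaces \cite{All72}. As in \cite{Pre87,KP87}, density information is used by integrating radial functions. The limit equation is \eqref{eq:lin} below. It is quadratic in the limit height $v$, and it contains an unknown weak limit $f$ of area elements.

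Call $k\in C^\infty([0,\infty))$ \emph{admissible} if it vanishes on $[1/16,\infty)$.

\begin{lemma}\label{lem:linear}
Let $v:D_1\to\R^{n-d}$ be continuous and let $f\in L^1(D_1)$, with $\sup|v|^2+\norm f_{L^1}\le M^2$. Suppose that
\begin{equation}\label{eq:lin}
\int k(|z-\zeta|^2)f(\zeta)\,d\zeta+\int k'(|z-\zeta|^2)\,|v(z)-v(\zeta)|^2\,d\zeta=0
\end{equation}
for all $z\in D_{1/2}$ and all admissible $k$. Then $\norm v_{C^2(D_{1/4})}\le CM$.
\end{lemma}

\begin{proof}
By homogeneity we may take $M=1$. Put $N=d+8$.

\medskip\noindent\textbf{Step one: eliminating $f$.} Fix a real radial $\psi\in C_c^\infty(D_{1/8})$ with $\int\psi\ne0$, and let $L=\Delta^{2N}(\psi*\psi)$. Then $\widehat L=|\xi|^{4N}\widehat\psi^{\,2}\ge0$, and $\widehat L\ge c$ on some annulus $\{a\le|\xi|\le2a\}$ with $a>0$. Being smooth and radial, $L(z)$ equals $k'(|z|^2)$ for some admissible $k$. Let $K(z)=k(|z|^2)$.

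The moments of $L$ of order less than $4N$ vanish. Since $\partial_1K=2z_1L$, for each multi-index $I$ we have
\[
\int z^IK=-\frac2{I_1+1}\int z^Iz_1^2L.
\]
Hence $K$, $L$, and the kernels $L^I(z)=z^IL(z)$ with $|I|<N$ all have vanishing moments up to order $N$.

For $0<r\le1$, apply \eqref{eq:lin} to the admissible function $t\mapsto r^{2-d}k(t/r^2)$. Expanding the square and using $\int L=0$, we get
\[
2v\cdot(L_r*v)=L_r*|v|^2+r^2K_r*f\qquad\text{on }D_{1/2}.
\]
Let $\chi\in C_c^\infty(D_{1/2})$ be real. Multiply by $\chi^2$, integrate, and move the convolutions on the right onto $\chi^2$. The vanishing moments give $|L_r*\chi^2|+|K_r*\chi^2|\le C_\chi r^N$. Therefore
\begin{equation}\label{eq:energy}
\Big|\int\chi^2\,v\cdot(L_r*v)\Big|\le C_\chi r^N.
\end{equation}

\medskip\noindent\textbf{Step two: a gain of derivatives.} Let $s\ge0$ satisfy $2s+2\le N$. Assume that $\norm{\chi v}_{H^s}\le C_\chi$ for every $\chi\in C_c^\infty(D_{1/2})$, where $H^s$ is the $L^2$ Sobolev space and $C_\chi$ is independent of $v$ and $f$. This holds for $s=0$. We prove the same statement with $s+1/2$ in place of $s$.

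Fix $\chi$. Choose $\tilde\chi\in C_c^\infty(D_{1/2})$ equal to $1$ near $\spt\chi$, and put $\tilde v=\tilde\chi v$. Since $L$ is even, for $r$ small in terms of $\chi$ we have the following form of the IMS localization formula (see \cite{Sim83}):
\begin{equation}\label{eq:ims}
\int\chi v\cdot\big(L_r*(\chi v)\big)=\int\chi^2v\cdot(L_r*v)-\frac12\mathcal E_r,
\end{equation}
where
\[
\mathcal E_r=\iint L_r(\zeta)\big(\chi(z)-\chi(z-\zeta)\big)^2\,\tilde v(z)\cdot\tilde v(z-\zeta)\,d\zeta\,dz.
\]
By Taylor's theorem there are $a_I\in C_c^\infty(D_{1/2})$ such that
\[
\big(\chi(z)-\chi(z-\zeta)\big)^2=\sum_{2\le|I|<N}a_I(z)\zeta^I+O(|\zeta|^N)
\]
uniformly in $z$. Consequently
\[
\mathcal E_r=\sum_{2\le|I|<N}r^{|I|}\int a_I\tilde v\cdot\big((L^I)_r*\tilde v\big)+O(r^N).
\]
Now $|\widehat{L^I}(\xi)|\le C\min(1,|\xi|^N)\le C|\xi|^{2s}$. By Plancherel's theorem, each integral in the sum is bounded in modulus by $Cr^{2s}\norm{a_I\tilde v}_{H^s}\norm{\tilde v}_{H^s}$. Thus $|\mathcal E_r|\le C_\chi r^{2s+2}$. Together with \eqref{eq:energy} and \eqref{eq:ims}, this gives
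\[
c\int_{a\le r|\xi|\le2a}|\widehat{\chi v}|^2\,d\xi\le\int\widehat L(r\xi)\,|\widehat{\chi v}|^2\,d\xi\le C_\chi r^{2s+2}.
\]
Multiply by $r^{-2s-1}$ and sum over small dyadic $r$. The remaining low frequencies are controlled by $\norm{\chi v}_{L^2}$. We obtain $\norm{\chi v}_{H^{s+1/2}}\le C_\chi$, as claimed.

After finitely many steps we reach $s=d/2+3$, and the Sobolev embedding theorem finishes the proof.
\end{proof}

\begin{lemma}\label{lem:improve}
There is $C_2$ such that for each $\lambda\in(0,1/4)$ there is $\eta=\eta(n,d,\lambda)>0$ with the following property. If $E$ is $m$-normalized, $m\le\eta$, and $\norm\kappa_{B_R}\le\eta m^2$, then $h(0,\lambda)\le C_2\lambda m$.
\end{lemma}

\begin{proof}
Let $E_j$ be any sequence of $m_j$-normalized sets with $m_j\to0$ and $\norm\kappa_{B_R}=o(m_j^2)$. Arguing by contradiction, it suffices to show that along a subsequence $h_{E_j}(0,\lambda)\le(C\lambda+o(1))m_j$, with $C$ depending only on $n$ and $d$.

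Apply Corollary \ref{cor:graph} to $E_j$, and set
\[
v_j=u_j/m_j,\qquad f_j=(J_j-1)/m_j^2.
\]
Then $\norm{v_j}_{W^{1,4d}(D_1)}+\norm{f_j}_{L^2(D_1)}\le C$. Along a subsequence, $v_j\to v$ uniformly on $D_1$ and $f_j\to f$ weakly in $L^2(D_1)$. By Corollary \ref{cor:graph}(iii), $v(0)=0$.

We check \eqref{eq:lin}. Fix an admissible $k$ and $z\in D_{1/2}$. Choose $y_j\in E_j$ within $Cm_j^8$ of $\Phi_j(z)$. With $\sigma_j=\HD^d|_{E_j}$, the density hypothesis gives
\begin{align*}
\int k(|y_j-y|^2)\,d\sigma_j(y)&=-\int_0^{1/4}2sk'(s^2)\,\sigma_j(B(y_j,s))\,ds\\
&=\int k(|z-\zeta|^2)\,d\zeta+o(m_j^2).
\end{align*}
The integrand on the left is supported in $B_1$. Replacing $y_j$ by $\Phi_j(z)$, and $E_j$ by the graph of $u_j$, changes the left side by $O(m_j^8)$. Hence
\[
\int k\big(|z-\zeta|^2+m_j^2|v_j(z)-v_j(\zeta)|^2\big)\big(1+m_j^2f_j(\zeta)\big)\,d\zeta=\int k(|z-\zeta|^2)\,d\zeta+o(m_j^2).
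\]
Expand $k$ to first order, cancel the leading terms, and divide by $m_j^2$. In the limit we obtain \eqref{eq:lin}.

Lemma \ref{lem:linear} now gives $|v(z)-\nabla v(0)z|\le C|z|^2$ on $D_{1/4}$. By Corollary \ref{cor:graph}(iii), every point of $E_j\cap B_\lambda$ is within $(C\lambda^2+o(1))m_j$ of the graph of the linear map $m_j\nabla v(0)$. This is the required bound.
\end{proof}

\begin{thm}\label{thm:decay}
There is $C_3$ such that for each $\rho\in(0,1/(16R))$ there are $\eta_\rho,C_\rho>0$, depending only on $n,d,\rho$, with the following property. Let $B$ be a ball centered on $E$ in which $E$ is $\epsilon_1$-planar, and suppose that $\norm\gamma_B+\norm\kappa_B\le\eta_\rho$. Then
\begin{equation}\label{eq:decay}
\norm\gamma_{\rho B}\le C_3\,\rho\,\norm\gamma_B+C_\rho\norm\kappa_B^{1/2}.
\end{equation}
\end{thm}

\begin{proof}
Let $\eta$ be given by Lemma \ref{lem:improve} for $\lambda=4R\rho$. If $\eta_\rho$ is small, then $m_0=\norm\gamma_B+(\norm\kappa_B/\eta)^{1/2}$ is less than $\eta$. Take any $m\in(m_0,\eta)$.

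Let $y\in E$ and $B(y,s)\subset\rho B$. Then $B(y,s/(2\rho))\subset B$. Send this ball to $B_R$ by a similarity after which $E$ is $m$-normalized. The radius $2s$ becomes $\lambda$, so Lemma \ref{lem:improve} gives $h(y,2s)\le4RC_2\rho m$. By Lemma \ref{lem:proj}(iii),
\[
\gamma(y,s)\le C\rho m+C\norm\kappa_B^{1/2}.
\]
Now let $m$ decrease to $m_0$.
\end{proof}

To start the iteration we need flatness at all small scales. The following is a version of the stability lemmas in \cite{PTT09,Tol15}.

\begin{lemma}\label{lem:start}
For every $\epsilon>0$ there is $\eta=\eta(n,d,\epsilon)>0$ with the following property. Let $\mu$ be a Radon measure with support $E\ni x$. Suppose that $|s^{-d}\mu(B(y,s))-1|\le\eta$ whenever $y\in E$ and $B(y,s)\subset B(x,r)$. If $d\ge3$, suppose also that $h(x,r)\le\eta$. Then $\norm{b\beta_\infty}_{B(x,\eta r)}\le\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there are measures $\mu_j$ satisfying the hypotheses with $x=0$, $r=1$ and $\eta=1/j$, and balls $B(y_j,s_j)\subset B_{1/j}$ centered on $\spt\mu_j$ with $b\beta_\infty(y_j,s_j)>\epsilon$.

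If $d\le2$, put $t_j=s_j$. If $d\ge3$, let $I_j$ consist of $s_j$ and all $t\in[s_j,1/4]$ with $h(y_j,t)>\tau_P$, and choose $t_j\in I_j$ with $2t_j>\sup I_j$. Then $h(y_j,t)\le\tau_P$ for $2t_j\le t\le1/4$, and $t_j\to0$ because $h(y_j,t)\le2/(jt)$. In either case $b\beta_\infty(y_j,t_j)\ge\min(\epsilon,\tau_P/2)$.

A subsequence of the measures $t_j^{-d}\mu_j(y_j+t_j\,\cdot)$ converges weakly to a measure $\nu$. By the density bounds, the supports converge locally in Hausdorff distance, and $\nu(B(y,s))=s^d$ for $y\in\spt\nu$ and $s>0$. If $d\ge3$, then $\spt\nu$ satisfies $h(0,t)\le\tau_P$ for $t\ge2$. By Theorem \ref{thm:preiss}, $\nu$ is flat. So $b\beta_\infty(y_j,t_j)\to0$ along the subsequence, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $\rho_1\in(0,1/(16R))$ with $C_3\rho_1\le1/2$. Fix $\epsilon_0\le\epsilon_1$ so small that Theorems \ref{thm:sup}, \ref{thm:alpha} and \ref{thm:beta} apply to $\epsilon_0$-planar sets. By Lemma \ref{lem:proj} we may also require that
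\begin{equation}\label{eq:eps0}
\norm\gamma_B+\norm\kappa_B\le\eta_{\rho_1}\qquad\text{whenever $E$ is $\epsilon_0$-planar in the ball }40B.
\end{equation}
Let $\tau_0$ be the constant $\eta$ of Lemma \ref{lem:start} for $\epsilon=\epsilon_0$. These constants depend only on $n$ and $d$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step one: each hypothesis makes $E$ $\epsilon_0$-planar.} In this step only, constants may depend on $C_E$, and $\delta_0$ is chosen small accordingly.

For $\delta$-UR sets and for \ref{D}, \ref{E} and \ref{F}, the claim is contained in \cite[Theorem 1.9]{Jez23}, which shows that such sets are $(2\delta)^{\theta_0}$-planar for some $\theta_0(n,d,C_E)>0$. Condition \ref{A} with $\tau=\delta^{1/2}$ implies that $E$ is $\delta^{1/2}$-UR, since $\Gamma$ meets $B(x,r/2)$ by Ahlfors regularity. For \ref{G}, apply Lemma \ref{lem:start} to $\sigma$ along a sequence of radii tending to infinity.

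By \eqref{eq:tolsa}, it remains to treat \ref{B}. We have $b\beta_1(x,r)\le Cb\beta_1(y,t)$ for $y\in E\cap B(x,r)$ and $2r\le t\le4r$, so $\norm{b\beta_1}_\infty\le C\delta$. Distance functions are $1$-Lipschitz, so Ahlfors regularity gives
\[
b\beta_\infty(x,r)\le Cb\beta_1(x,2r)^{1/(d+1)}\le C\delta^{1/(d+1)}.
\]
To apply Theorem \ref{thm:nv}, we must show that $\norm{\beta_2}_\Car$ is small. Let $p=2+1/d$, so that $\norm{\beta_p}_\Car\le C$ by Theorem \ref{thm:ds}. Let $P_1$ and $P_p$ attain $\beta_1=\beta_1(x,r)$ and $\beta_p=\beta_p(x,r)$.

By Ahlfors regularity, $E\cap B(x,r/2)$ contains the vertices of a $d$-simplex of volume at least $cr^d$ \cite[Lemma 5.8]{DS91}. Using Chebyshev's inequality in small balls around the vertices, we may move them so that they lie within $Cr\beta_1$ of $P_1$ and within $Cr\beta_p$ of $P_p$, while the volume stays comparable to $r^d$. Since $\beta_1\le C\beta_p$, it follows that
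\[
\dist(\cdot,P_1)\le\dist(\cdot,P_p)+Cr\beta_p\qquad\text{on }B(x,r).
\]
Thus $P_1$ is also optimal for $\beta_p$ up to a constant. H\"older's inequality for $\dist(\cdot,P_1)$ gives $\beta_2\le C\beta_1^a\beta_p^{1-a}$, where $a\in(0,1)$ solves $1/2=a+(1-a)/p$. A second application of H\"older's inequality gives
\[
\norm{\beta_2}_\Car\le C\norm{\beta_1}_\Car^a\norm{\beta_p}_\Car^{1-a}\le C\delta^a.
\]
Theorem \ref{thm:nv} now shows that $E$ is $\epsilon_0$-planar.

\medskip\noindent\textbf{Step two: conditions \ref{B}--\ref{G}.} Let $E$ be $\epsilon_0$-planar and put $m=\norm\gamma_\infty$. Then $E$ is Ahlfors regular with constant $2$, so from now on constants depend only on $n$ and $d$. Theorems \ref{thm:beta} and \ref{thm:alpha}, together with \eqref{eq:tolsa}, give
\[
m\le C\norm{b\beta_1}_\Car\le C\norm\alpha_\Car\le Cm.
\]
Theorem \ref{thm:sup} and \eqref{eq:basic} give
\[
m\le C\big(\norm{\kappa_+}_\infty^{1/2}+\norm{b\beta_1}_\infty\big)\le C\big(\norm{\kappa_+}_\infty^{1/2}+\norm{b\beta_\infty}_\infty\big)\le Cm.
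\]
By \eqref{eq:eps0}, Theorem \ref{thm:decay} applies with $\rho=\rho_1$ to every ball centered on $E$. It gives $m\le m/2+C\norm\kappa_\infty^{1/2}$. With Theorem \ref{thm:sup}, we conclude that
\[
m\le C\norm\kappa_\infty^{1/2}\le Cm.
\]
So each of \ref{B}--\ref{G} implies $m\le C\delta$. In turn, $m\le C\delta$ implies all of them with a multiple of $\delta$. For the last part of \ref{G}, note that $h\le m<\tau_0$ if $\delta_0$ is small. These estimates and Theorem \ref{thm:sup} also prove \eqref{eq:intro}.

\medskip\noindent\textbf{Step three: Lipschitz approximations.} Suppose that $m\le\delta'$ with $\delta'$ small. Put $c=\min(c_1,1/C_1)$ and $M=(1+\log C_1)/c$. For $\tau\in[M\delta',1]$, apply Lemma \ref{lem:graph} with $\delta'$ in place of $m$ and with $\lambda=c\tau/\delta'$. We get a $\tau$-Lipschitz graph with error at most $C_1e^{-\lambda}\le e^{-\tau/(M\delta')}$. This is \ref{A} with parameter $M\delta'$.

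Conversely, assume \ref{A} and fix $B=B(x,r)$. For integers $1\le k\le1/\delta$, let $\Gamma_k$ be the graph given by $\tau=k\delta$, and let $V_k$ be its base plane. Then $\norm{\pi_T-\pi_{V_k}}\le k\delta$ almost everywhere on $E\cap\Gamma_k$. Since $\sigma(B)\ge\frac9{10}r^d>2e^{-1}r^d$, the set $E\cap\Gamma_1\cap\Gamma_k$ has positive measure. Hence $\norm{\pi_{V_k}-\pi_{V_1}}\le2k\delta$, and
\[
\sigma\big(\{y\in B:\norm{\pi_{T(y)}-\pi_{V_1}}>3k\delta\}\big)\le e^{-k}r^d.
\]
For $k>1/\delta$ this set is empty. Summing over $k$ gives $\gamma_*(x,r)\le C\delta$, so $m\le C\delta$ by Theorem \ref{thm:sup}.

If $E$ is $\delta$-UR, then $\gamma_*\le3\delta$ directly from the definition, and again $m\le C\delta$. Finally, \ref{A} with $\tau=\delta\log(1/\delta)$ shows that $E$ is $\delta\log(1/\delta)$-UR.

\medskip\noindent\textbf{Step four: the logarithm is needed.} For small $\delta$, let $E\subset\R^{d+1}\subset\R^n$ be the graph of
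\[
u(z)=\delta\int_0^{z_1}\min\big\{\log_+(1/|s|),\ \log(1/\delta)\big\}\,ds.
\]
Its Lipschitz constant is $\delta\log(1/\delta)$, so $E$ is $\epsilon_0$-planar. Truncations of the logarithm are bounded in BMO, so $\norm{\gamma_*}_\infty\le C\delta$. Hence \ref{A}--\ref{G} hold with $C\delta$.

The parts of $E\cap B_1$ over $\{|z_1|<\delta^{1/2}\}$ and over $\{|z_1|>1/2\}$ both have measure at least $c\delta^{1/2}$. The slope is at least $\frac12\delta\log(1/\delta)$ on the first part and at most $\delta$ on the second. If $E$ is $\delta'$-UR with $\delta'<c\delta^{1/2}$, then a single $\delta'$-Lipschitz graph meets both parts in positive measure. Comparing tangent planes, we get $\delta'\ge c\delta\log(1/\delta)$. The same bound is clear if $\delta'\ge c\delta^{1/2}$.
\end{proof}

\section{Local results and measures with H\"older density ratio}\label{sec:local}

Theorem \ref{thm:decay} is local, and its contraction factor is linear in $\rho$. Iterating it therefore gives every H\"older exponent below $1$ that the density allows.

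\begin{proof}[Proof of Theorem \ref{thm:holder}]
In this proof constants may depend on $\mu$, $x$ and $\theta$. Assume \ref{II}. For $y\in E$ near $x$ and $r$ small, $E\cap B(y,r)$ is a graph over the tangent plane at $y$ with slope at most $Cr^\theta$. Its area element is $1+O(r^{2\theta})$, and its projection lies between the discs of radii $(1-Cr^{2\theta})r$ and $r$. This gives \ref{I}.

Now assume \ref{I}. By Lemma \ref{lem:start}, $\norm{b\beta_\infty}_U\le\epsilon_0$ in some ball $U$ centered at $x$. After shrinking $U$, the density bounds show that $\mu$ and $\sigma$ are comparable in $U$ \cite[Theorem 6.9]{Mat95}. By Lemma \ref{lem:proj}(iii), $E\cap U$ is rectifiable, so $\sigma$ has density $1$ almost everywhere on it. The same is true of $\mu$, and hence $\mu=\sigma$ in $U$.

Shrinking $U$ again, we may assume that $E$ is $\epsilon_0$-planar in $U$ and that $\norm\kappa_B\le Cr^{2\theta}$ for every ball $B\subset U$ of radius $r$. By \eqref{eq:eps0} and \eqref{eq:decay},
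\[
\norm\gamma_{B(x,\rho_1r)}\le\tfrac12\norm\gamma_{B(x,r)}+Cr^\theta
\]
for small $r$. Thus $\norm\gamma_{B(x,r)}\to0$ as $r\to0$.

Choose $\rho\in(0,1/(16R))$ with $C_3\rho\le\rho^\theta/2$. Then choose $r_1$ so that $B(x,2r_1)\subset U$ and $\norm\gamma_{B(x,2r_1)}+\norm\kappa_{B(x,2r_1)}\le\eta_\rho$. For $y\in E\cap B(x,r_1)$, put $a_k=\rho^{-k\theta}\norm\gamma_{B(y,\rho^kr_1)}$. By \eqref{eq:decay}, $a_{k+1}\le a_k/2+C$. The sequence is therefore bounded, uniformly in $y$, and so
\[
\gamma(y,s)\le Cs^\theta\qquad\text{for }y\in E\cap B(x,r_1),\quad 0<s\le r_1.
\]

Let $V_{y,s}$ attain $\gamma(y,s)$. For two nested balls with radii comparable to $s$, averaging over the smaller ball shows that the corresponding planes differ by at most $Cs^\theta$. Hence $V_{y,s}$ converges to a plane $V_y$ as $s\to0$. For $y,y'\in E$ near $x$, we obtain
\[
\norm{\pi_{V_y}-\pi_{V_{y'}}}\le C|y-y'|^\theta,\qquad|\pi_{V_y^\perp}(y'-y)|\le C|y-y'|^{1+\theta}.
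\]
So near $x$ the set $E$ is a Lipschitz graph over a subset of $x+V_x$. By Lemma \ref{lem:proj}(i), this subset contains a neighborhood of $x$ in $x+V_x$. The two displayed estimates say that the graph function is differentiable, with $\theta$-H\"older derivative. This proves \ref{II}.
\end{proof}

\end{document}
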